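# Full collusion in first-price auctions between no-regret agents with payments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolumbus, Halpern and Tardos introduced a game in which users of no-regret bidding agents commit to side payments. They constructed a zero-revenue ε-equilibrium for second-price auctions. For first-price auctions they proved only a reduction in revenue, for two bidders with mean-based agents, and they did not show that an equilibrium exists. We prove that every first-price auction has an efficient ε-equilibrium with zero revenue. This holds for any number of bidders, and one policy profile works for all no-regret agents. With three or more bidders we determine the whole set of equilibrium payoffs in both formats. With two bidders we show that such algorithm-independent full collusion must split the gains equally.

## 1. Model

We use the payment-policy game of [KHT]. Player $i\in\{1,\dots,n\}$ has an action set $S_i$ and a bounded utility $u_i$. Write $W=\sum_i u_i$. All functions are measurable.

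The players simultaneously choose *policies*. A policy of $i$ consists of bounded functions $p_{ij}(s)\ge0$, the amount $i$ pays $j$ when the action profile is $s$. Their agents then repeatedly play the *agents' game*, with utilities
$$\hat u_i=u_i+\sum_{j\ne i}(p_{ji}-p_{ij}),\qquad\text{so that}\qquad \sum_i\hat u_i=W .$$

Let $\mu_T$ be the expected empirical distribution of the first $T$ rounds, and let $\mathbb E_T$ denote expectation under $\mu_T$. Player $i$'s payoff is $U_i^T(p)=\mathbb E_T\hat u_i$. The agents are *no-regret* if, under every policy profile, for every agent $k$ and every fixed action $a$,
$$\mathbb E_T\,\hat u_k(s)\ \ge\ \mathbb E_T\,\hat u_k(a,s_{-k})-o(1).\tag{NR}$$

A profile $p$ is an *ε-equilibrium* for given agents if, for every $i$ and every policy $p_i'$,
$$\limsup_{T\to\infty}\,\bigl[U_i^T(p_i',p_{-i})-U_i^T(p)\bigr]\le\varepsilon .$$
It is a **robust ε-equilibrium** if this holds for every tuple of no-regret agents. It **implements** $s^*$ if $\mu_T(\{s^*\})\to1$ for every tuple of no-regret agents.

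In [KHT], payments are capped by an arbitrary large constant $M$. We put no cap on deviations, so the equilibria we construct are equilibria in that model for every sufficiently large $M$.

In the auctions, one item is sold in each round to bidders with commonly known values $v_1\ge\dots\ge v_n>0$. Bids lie in $[0,H]$. As in [KHT], ties go to the lowest index.

## 2. Previous and new results

### Previous results

To my knowledge, the best results for auctions in this game are the two main theorems of [KHT].

* **Second price** (their Theorem 4.1). If $v_1>v_2$, there is an ε-equilibrium with full welfare and zero revenue. In it, bidder 1 receives almost all of $v_1$.
* **First price** (their Theorem 4.2). For mean-based agents, zero payments are not an equilibrium. With two such agents, every equilibrium makes both bidders better off and lowers revenue. The proof uses a unilateral policy that gives bidder 1 the payoff $v_1-v_2+v_2^2/(4v_1)$ and leaves the seller positive revenue. No equilibrium, exact or approximate, is shown to exist.

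Without payments, zero revenue is impossible in a first-price auction. Feldman, Lucier and Nisan [FLN] proved that every coarse correlated equilibrium (CCE) has revenue at least $(1-2/e)v_2$, and that this is tight.

Jackson and Wilkie [JW] studied the same commitments with Nash play in the second stage. They showed that efficiency can fail with two players. With three or more players, they showed that transfers can support outcomes that Pareto dominate a Nash equilibrium. Such outcomes include collusive ones. However, their notion of support lets one select the continuation equilibrium, both on and off the equilibrium path, which is not possible with arbitrary given learners.

Later positive results change the protocol or the solution concept. They use staged commitments [GOC], or a mediator or the agent normal form [LFO].

### New results

**Theorem 1 (full collusion at first price).** *Consider a first-price auction with any $n\ge2$ and any values. Let the bid sets be either $[0,H]$ with $H>v_1$, or $[0,v_i]$ (no overbidding). For every $\varepsilon>0$ there is a robust ε-equilibrium that implements the all-zero bid profile. Hence, for all no-regret agents, revenue tends to $0$ and the bidders' total payoff tends to $v_1$.*

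**Theorem 2 (all equilibrium payoffs for $n\ge3$).** *Consider a first-price or second-price auction with $n\ge3$ and bids in $[0,H]$, where $H>v_1$. Let*
$$\Pi=\Bigl\{\pi\in\mathbb R^n_{\ge0}:\ \sum_i\pi_i\le v_1\Bigr\}.$$
*For every $\pi\in\Pi$ and $\varepsilon>0$, there is a robust ε-equilibrium that implements an outcome in which bidder 1 wins, the payoffs are exactly $\pi$, and the revenue is $v_1-\sum_i\pi_i$.*

*Conversely, for any no-regret agents, every limit of long-run ε-equilibrium payoffs as $\varepsilon\to0$ lies in $\Pi$.*

So for $n\ge3$ the limiting set of equilibrium payoffs depends neither on the format nor on the learning algorithms. The second-price theorem of [KHT] gives one vertex of $\Pi$. Revenue can also be as high as $v_1$, so their conclusion that payments lower revenue does not extend to ε-equilibria with three bidders.

Two bidders behave differently. Here we use a finite grid of bids, so that every limit point of $\mu_T$ is a CCE of the agents' game.

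**Theorem 3 (two bidders).** *Let $n=2$, with bids in $\{0,\gamma,2\gamma,\dots,H\}$ and $H\ge v_1$. In parts (a)–(c), let $p$ be a robust ε-equilibrium of the first-price auction, with $\varepsilon\ge 0$ and $\varepsilon+\gamma\le v_2/4$. Put $\rho=\max\{24\gamma,\sqrt{18v_1\varepsilon}\}$.*

*(a) Every CCE of the agents' game gives bidder 1 at least $v_1-v_2+v_2/e-\varepsilon-\gamma$, and gives bidder 2 at least $-\varepsilon$.*

*(b) Every pure Nash equilibrium of the agents' game has payoffs satisfying $|\pi_1-\pi_2-(v_1-v_2)|\le\rho$. Its price is at most $(1-2/e)v_2+2\varepsilon+2\gamma+\rho$.*

*(c) Suppose revenue tends to $0$ for some no-regret agents. Then each limiting payoff is within $\rho/2$ of the corresponding entry of $(v_1-v_2/2,\ v_2/2)$. If moreover $\gamma<v_2/24$, then $\varepsilon>0$.*

*(d) The second-price auction has no robust ε-equilibrium with $\varepsilon<v_2/2$.*

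By (c), the split in our two-bidder construction is forced. Also, on fine grids, "ε-equilibrium" cannot be strengthened to "equilibrium" in that construction.

## 3. Two bidders

Both constructions use the following lemma.

**Lemma 4.** *Let $\theta>0$ and let $m$ be an agent. Suppose that for each $k\ne m$, the action $s_k^*$ beats every other action by at least $\theta$ against every $s_{-k}$. Suppose also that $s_m^*$ beats every other action by at least $\theta$ against $s^*_{-m}$. Then $p$ implements $s^*$.*

*Proof.* For $k\ne m$, (NR) with $a=s_k^*$ gives $\theta\,\mu_T(s_k\ne s_k^*)\le o(1)$. So $\mu_T(s_{-m}\ne s^*_{-m})\to0$. Utilities are bounded, so (NR) for $m$ then gives $\theta\,\mu_T(s_m\neq s_m^*)\le o(1)$. ∎

Write $x$ for agent 1's bid and $y$ for agent 2's bid. Fix $0<h\le v_2/2$ and $\eta>0$, and let $f(x)=(h-x)_+$. Define
$$p_{12}(x,y)=\bigl(f(x)+\eta+\eta\,\mathbf 1[x>0]\bigr)\,\mathbf 1[y=0],$$
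$$p_{21}(x,y)=\bigl(v_2-y-f(x)\bigr)_+\,\mathbf 1[y>x].$$

If agent 2 bids zero, player 1 pays it roughly the amount by which her own bid falls short of $h$. If agent 2 wins, player 2 hands over all profit above that amount. Against a zero bid, each agent only slightly prefers $0$ to $h$. The option of bidding $h$ is what limits the other player's deviations.

**Proposition 5.** *In a first-price auction whose bid sets both contain $0$ and $h$, this profile implements $(0,0)$, with payoffs $(v_1-h-\eta,\ h+\eta)$. It is a robust $(\eta+v_2-2h)$-equilibrium.*

*Proof.* **Implementation.** We have $\hat u_2(x,0)\ge f(x)+\eta$. With a bid $y>0$, agent 2 gets $0$ if it loses and $\min\{v_2-y,f(x)\}$ if it wins. Both are at most $f(x)$.

Next, $\hat u_1(0,0)=v_1-h-\eta$, while $\hat u_1(x,0)=v_1-\max\{x,h\}-2\eta$ for $x>0$. So Lemma 4 applies with $m=1$.

**Deviations by player 1.** Whatever policy she uses, agent 2's utility is at least $u_2-p_{21}$. At $y=h$ this equals $\min\{v_2-h,h-x\}=h-x$ if $x<h$, and it equals $0\ge h-x$ otherwise. By (NR),
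$$U_2^T\ge h-\mathbb E_Tx-o(1).$$
Since $W(x,y)\le v_1-x$ at every profile,
$$U_1^T=\mathbb E_TW-U_2^T\le v_1-h+o(1).$$
She gains at most $\eta$.

**Deviations by player 2.** Let $p_{21}'$ be the new policy and let $P_T=\mathbb E_Tp'_{21}\ge0$. Put $a=u_1-p_{12}$ and $r=u_2+p_{12}$. Then $U_2^T=\mathbb E_Tr-P_T$. Applying (NR) to agent 1 and the bid $h$ gives
$$P_T\ge\mathbb E_T\bigl[a(h,y)-a(x,y)\bigr]-o(1).$$
Let $\lambda=h/(v_1-h)\in(0,1]$. Since $P_T\ge\lambda P_T$,
$$U_2^T\le\mathbb E_T\Psi+o(1),\qquad\text{where}\quad \Psi(x,y)=r(x,y)+\lambda\bigl(a(x,y)-a(h,y)\bigr).$$
The following cases cover all profiles.

| Case | $\Psi(x,y)$ |
|---|---|
| $y=0,\ x=0$ | $h+\eta+\lambda\eta$ |
| $y=0,\ x>0$ | at most $f(x)+2\eta$ |
| $0<y\le h,\ x\ge y$ | $\lambda(h-x)\le h$ |
| $0<y\le h,\ x<y$ | $v_2-y-\lambda(v_1-h)=v_2-y-h$ |
| $y>h,\ x\ge y$ | $\lambda(v_1-x)\le h$ |
| $y>h,\ x<y$ | $v_2-y<v_2-h$ |

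As $h\le v_2-h$, every entry is at most $v_2-h+2\eta$. So player 2 gains at most $v_2-2h+\eta$. ∎

Taking $h=v_2/2$ and $\eta=\varepsilon$ proves Theorem 1 for $n=2$.

## 4. Three or more players

We first prove a result for general games. It uses large off-path payments, as in [JW] and [MT], and a player who absorbs the residual surplus, as in [H].

The new ingredient is that an agent can use its action to *accuse* another player. Its income is then routed through third parties, so that the accused player cannot withhold it.

Let $n\ge3$. Fix a profile $s^*$ and a vector $\pi$ with $\sum_i\pi_i=W(s^*)$. Define the loss
$$\ell(s)=W(s^*)-W(s).$$
For each $k$, fix $n-1$ distinct actions $d_k^i$ ($i\ne k$), all different from $s_k^*$. We use the following terms.

* Agent $k$ *complies* if it plays $s_k^*$, *accuses $i$* if it plays $d_k^i$, and *strays* otherwise.
* A profile is *regular* if nobody strays.
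* Player $i$ is *isolated* in a profile if all other agents accuse $i$.

**Theorem 6.** *Suppose that for some $\delta\ge0$ the following hold.*

* **(A1)** *$u_i(s)\le\pi_i+\delta$ whenever $i$ is isolated in $s$.*
* **(A2)** *$\ell(s)\ge0$ for every regular $s$.*
* **(A3)** *If $s,s'$ are regular, an agent $k\in\{n-1,n\}$ accuses someone in $s$, and $s_j=s_j'$ for all $j\ge k$, then $\ell(s')\le\ell(s)+\delta$.*

*Then for every $\eta>\delta$ there is a robust $(n+1)\eta$-equilibrium that implements $s^*$ with payoffs $\pi$.*

*Proof.* Let $L=\sup|\ell|$ and $K=2L$.

**Step 1: target utilities.** Each profile $s$ has a *bearer* $\beta=\beta(s)$, who absorbs the loss.

If $s$ is regular, the bearer is $n$ when agent $n$ complies, and $n-1$ when agent $n$ accuses. Set
$$\varphi_k(s)=\pi_k\quad(k\ne\beta),\qquad \varphi_\beta(s)=\pi_\beta-\ell(s).$$
If $s$ is irregular, the bearer is the straying agent of least index. Set
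$$\varphi_k(s)=\pi_k+K\quad(k\ne\beta),\qquad\varphi_\beta(s)=\pi_\beta-\ell(s)-(n-1)K.$$
In both cases $\sum_k\varphi_k(s)=W(s)$. Also $\varphi(s^*)=\pi$.

**Step 2: routing the payments.** At each $s$ we choose payments $P_{ik}(s)\ge0$ that give each agent $k$ the net inflow $\varphi_k(s)-u_k(s)$. These inflows sum to zero. We require two further properties.

* **(R1)** If $k$ accuses $i$ and $i$ is not isolated, then $P_{ik}(s)=0$.
* **(R2)** An isolated player $i$ pays exactly $z=(u_i(s)-\varphi_i(s))_+$ in total. If $s$ is regular, all of $z$ goes to $\nu(i)$, where $\nu(1)=2$ and $\nu(i)=1$ for $i\neq1$. If $s$ is irregular, $z$ is split equally among the other $n-1$ agents.

To see that this is possible, call an arc $i\to k$ *allowed* if $k$ does not accuse $i$.

Suppose no allowed arc leaves some nonempty proper set $X$ of agents. Then every agent outside $X$ accuses every member of $X$, so $X$ is a single isolated player. Therefore, if nobody is isolated, the allowed arcs form a strongly connected digraph. We can then send the required amounts from debtors to creditors along simple allowed paths.

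Now suppose $i$ is isolated. All arcs between the other agents are allowed. Some arc $k\to i$ is also allowed, because $i$ accuses at most one of the $n-1\ge2$ others. If $i$ is a debtor, she pays as in (R2). Otherwise this $k$ pays her what she is due. The other agents then settle the remaining balances among themselves.

Making these choices by a fixed rule gives bounded measurable functions $P_{ik}$. The policy profile $p$ consists of $P$ together with a *fine*: each agent $k$ that does not comply pays an extra $\eta$ to agent $k+1$ (mod $n$).

**Step 3: implementation.** We claim that for every $k<n$ and every $s$,
$$\varphi_k(s_k^*,s_{-k})\ge\varphi_k(s)-\delta .$$

* If an agent other than $k$ strays, the left side is $\pi_k+K$, which is an upper bound on $\varphi_k$.
* If only $k$ strays, then $\varphi_k(s)\le\pi_k+L-2K\le\pi_k-L$, and the left side is at least $\pi_k-L$.
* If $s$ is regular, the two profiles have the same bearer. If the bearer is not $k$, both values are $\pi_k$. If it is $k$, then $k=n-1$ and agent $n$ accuses, so (A3) gives the claim.

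Against $s^*_{-n}$, agent $n$ has $\varphi_n=\pi_n$ if it complies or accuses, and $\varphi_n\le\pi_n$ if it strays.

The fine an agent receives does not depend on its own action. So Lemma 4 applies with $m=n$ and $\theta=\eta-\delta$.

**Step 4: the key inequality.** Fix a player $i$ and a profile $s$. For $k\ne i$ define
$$s^k=(d_k^i,s_{-k}),\qquad e_k(s)=\pi_k-\varphi_k(s^k)+P_{ik}(s^k).$$
Ignoring fines, $e_k$ is how far $k$ falls below $\pi_k$ when it accuses $i$ and $i$ pays nothing. We prove that
$$\sum_{k\ne i}e_k(s)\le\ell(s)+2\delta.\tag{1}$$

We first evaluate a single term.

*(i) Suppose $s^k$ is regular.* Agent $n$ is not the bearer when it accuses. So $\pi_k-\varphi_k(s^k)$ is zero unless $k=n-1$ and agent $n$ accuses in $s$, in which case it equals $\ell(s^k)$.

By (R1) and (R2), $P_{ik}(s^k)$ is zero unless $k=\nu(i)$ and $i$ is isolated in $s^k$. In that case (A1) and (A2) give
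$$P_{ik}(s^k)\le\delta+\ell(s^k)\,\mathbf 1[\beta(s^k)=i].$$

*(ii) Suppose $s^k$ is irregular.* Agent $k$ does not stray, so $\varphi_k(s^k)=\pi_k+K$. If $i$ is not isolated in $s^k$, then $e_k=-K$.

If $i$ is isolated in $s^k$, then $i$ is the only stray and hence the bearer. By (A1), $z\le\delta+\ell(s^k)+(n-1)K$. Therefore
$$e_k\le\frac{\ell(s^k)+\delta}{n-1}.$$

In all cases $e_k\le L+\delta$, because in (i) at most one of $k$ and $i$ is the bearer. We now prove (1) in three cases.

*Case 1: $s$ is regular.* Then every $s^k$ is regular. By (i), (A2) and (A3), the terms $\pi_k-\varphi_k(s^k)$ sum to at most $\ell(s)+\delta$. So (1) holds unless $P_{i\nu(i)}(s^{\nu(i)})>\delta$.

In that event, $i$ is both isolated and the bearer in $s^{\nu(i)}$. Hence $i\in\{n-1,n\}$ and $\nu(i)=1$. Since $n\ge3$, the profiles $s$ and $s^1$ agree in coordinates $n-1$ and $n$.

All the terms $\pi_k-\varphi_k(s^k)$ now vanish. Indeed, if $i=n-1$, the index $n-1$ is absent from the sum. If $i=n$, then agent $n$ is the bearer, so it complies.

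The member of $\{n-1,n\}$ other than $i$ accuses $i$ in $s$. So (A3) gives $\ell(s^1)\le\ell(s)+\delta$. Thus the sum in (1) is $P_{i1}(s^1)\le\ell(s)+2\delta$.

*Case 2: $s$ is irregular and $i$ is isolated in $s$.* Then $s^k=s$ for all $k\ne i$, and (ii) bounds the sum by $\ell(s)+\delta$.

*Case 3: $s$ is irregular and $i$ is not isolated in $s$.* Choose an agent $m\ne i$ that strays, if there is one. Otherwise $i$ strays, and we choose any $m\ne i$ that does not accuse $i$.

For each $k\notin\{i,m\}$, the profile $s^k$ is irregular and $i$ is not isolated in it, so $e_k=-K$. At least one such $k$ exists. The sum is therefore at most
$$L+\delta-K=\delta-L\le\ell(s)+\delta .$$
This proves (1).

**Step 5: deviations.** Let $i$ switch to any policy. At the profile $s^k$, agent $k$ then has utility at least
$$\varphi_k(s^k)-P_{ik}(s^k)-\eta=\pi_k-e_k(s)-\eta.$$
By (NR) with the fixed action $d_k^i$,
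$$U_k^T\ge\pi_k-\mathbb E_Te_k-\eta-o(1).$$
Summing over $k\neq i$ and using (1),
$$U_i^T=\mathbb E_TW-\sum_{k\ne i}U_k^T\le\mathbb E_T[W+\ell]-\sum_{k\ne i}\pi_k+2\delta+(n-1)\eta+o(1).$$
Since $W+\ell=\sum_k\pi_k$ and $\delta<\eta$, this is at most $\pi_i+(n+1)\eta+o(1)$. ∎

### Proof of Theorem 2

Let $\pi\in\Pi$ and $r=v_1-\sum_i\pi_i\in[0,v_1]$. We apply Theorem 6 with $\eta=\varepsilon/(n+1)$.

**First price.** Take $s^*=(r,0,\dots,0)$ and $\delta=0$. Choose the accusation bids in $(v_1,H]$, with all those of agent $k$ below all those of agent $k+1$.

An isolated bidder faces a bid above $v_1$, so (A1) holds. In a regular profile with an accusation, the accuser of highest index wins and pays its own bid. This gives (A3). It also gives $W<0\le W(s^*)$ at such profiles, and hence (A2).

**Second price.** Choose $0<\delta<\eta$ with $v_1+3\delta<H$. Let $b=v_1+2\delta$ and $s^*=(b,r,0,\dots,0)$. For $k<n$, choose the accusation bids of $k$ in $(s_k^*,s_k^*+\delta)$. Choose those of agent $n$ in $(b+\delta,H]$.

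An isolated bidder faces a bid above $v_1$, from agent 1 or from agent $n$. So (A1) holds. Now consider a regular profile.

* If agent $n$ complies, agent 1 wins at a price in $[r,r+\delta)$. So $\ell\in[0,\delta)$.
* If agent $n$ accuses, it wins at a price in $[b,b+\delta)$. So $\ell$ is positive and varies by less than $\delta$ over such profiles.

This gives (A2) and (A3).

**Converse.** A player who pays nothing has long-run payoff at least $0$, by (NR) with the bid $0$. So each player's long-run payoff in an ε-equilibrium is at least $-\varepsilon$. Also $\sum_iU_i^T=\mathbb E_TW\le v_1$. ∎

### Proof of Theorem 1 for $n\ge3$

For bids in $[0,H]$, use the first-price construction above with $r=0$.

For bid sets $[0,v_i]$, take $s^*=(0,\dots,0)$ and $0<\delta<\eta=\varepsilon/(n+1)$. Take any $\pi\ge0$ with $\sum_i\pi_i=v_1$ and $\pi_1\ge v_1-v_2$. Choose positive accusation bids for bidder $k$ in $(v_k-\delta,v_k]$, all above those of bidder $k+1$.

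Apply Theorem 6 with the players listed in reverse order, so that bidders 1 and 2 take the roles of $n$ and $n-1$.

* When isolated, bidder 1 gets at most $v_1-v_2+\delta$, and any other bidder gets at most $\delta$. This gives (A1).
* (A2) holds because $W\le v_1=W(s^*)$.
* In a regular profile, the accuser of lowest original index wins and pays its own bid. This gives (A3). ∎

### Remarks

1. In the auctions above, all payments are $O(nH)+\eta$. Only $n$ designated bids per agent are used, so the constructions work on any bid sets that contain them.
2. The deviation bounds in Proposition 5 and Theorem 6 never use (NR) for the deviator's own agent. They still hold if the deviator also takes control of her bids.
3. Theorem 6 also covers simultaneous first-price auctions with arbitrary valuations in $[0,V]$, where $V<H$ and the empty set has value $0$. Let each accusation bid one number above $V$ on every item, ordered by agent as before. This supports any profile $s^*$ with bids at most $V$, together with any nonnegative split of $W(s^*)$.

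## 5. Proof of Theorem 3

The next lemma adapts the known fact that every CCE is the limit of some no-regret dynamics [MP, KN].

**Lemma 7.** *Let $p$ be a robust ε-equilibrium of a finite two-player game, and let $\mu$ be a CCE of its agents' game $\hat u$. Let $\hat u'$ be the agents' game under any profile $(p_i',p_{-i})$, and let $\mu'$ be a CCE of $\hat u'$. Then*
$$\mathbb E_{\mu'}\hat u_i'\le\mathbb E_\mu\hat u_i+\varepsilon .$$

*Proof.* Fix a profile $s^0$. Adding an arbitrarily small constant to $p_i'$ does not change the set of CCEs. So we may assume that the net transfer at $s^0$ differs between the two games.

Choose two deterministic sequences of profiles, both starting at $s^0$, whose empirical distributions converge to $\mu$ and $\mu'$. Along each sequence, the cumulative regrets in the corresponding game are bounded by a nondecreasing function $R(t)=o(t)$.

Each agent first plays its part of $s^0$, and uses the utility it receives to select a sequence. It follows that sequence while its cumulative regret is at most $R(t)$. If the first utility fits neither game, or if the bound is ever exceeded, it switches permanently to a standard no-regret algorithm.

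These agents are no-regret against any opponent. They produce $\mu$ under $p$ and $\mu'$ under the deviation. The definition of a robust ε-equilibrium gives the claim. ∎

Below, to *refund* at a profile $s$ means to set $p'_{ij}(s)=p_{ji}(s)$, which cancels the net transfer. Every deviation we use adds at most $2v_1$ to a refund. So parts (a)–(c) also hold under a cap $M$ that exceeds the equilibrium payments by at least $2v_1$. Part (d) holds under any cap.

### Part (a)

If player 2 pays nothing, every CCE gives her at least $0$. Her bound follows from Lemma 7.

For player 1, put $g=v_2/e$ and $c=v_2-g$. Let $X$ have distribution function $g/(v_2-t)$ for $t\in[0,c]$. This is the distribution used in [FLN], and
$$\mathbb EX=c-g\ln(v_2/g)=c-g .$$
Let $\bar X$ be $X$ rounded up to the grid.

Player 1 refunds everywhere, and in addition pays $(c+\gamma-x)_+$ when $y=0$. We check that $(\bar X,0)$ is a mixed Nash equilibrium of the resulting game.

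* Against $y=0$, agent 1 gets $v_1-\max\{x,c+\gamma\}$. This is maximal on the support of $\bar X$.
* Agent 2 gets $c+\gamma-\mathbb E\bar X\ge g$ by bidding $0$. A bid $y>0$ gives it $(v_2-y)\Pr[\bar X<y]\le g$.

Player 1's payoff is $v_1-c-\gamma$, and Lemma 7 gives the claim.

### Part (b)

Let the pure equilibrium have payoffs $\pi$ and price $m$, and put $c_k=v_k-\pi_k$. Since $\pi_1+\pi_2\le v_1-m$,
$$0\le m\le c_1+c_2-v_2.\tag{2}$$
By (a),
$$c_1\le(1-1/e)v_2+\varepsilon+\gamma\le v_2,\qquad c_2\le v_2+\varepsilon.\tag{3}$$
It suffices to prove $|c_1-c_2|\le\rho$. The price bound then follows from (2) and (3).

Suppose instead that $\Delta=c_i-c_j>\rho$, where $\{i,j\}=\{1,2\}$. By (2) and (3),
$$-\varepsilon\le m-\varepsilon\le c_j,\qquad \Delta\le v_2+2\varepsilon\le\tfrac32v_1 .$$
Also $\Delta>24\gamma$. Since $v_1\ge4\varepsilon$, we have $\Delta>6\varepsilon$. Put $q=\Delta/(3v_1)\le\tfrac12$.

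Write profiles as (bid of $i$, bid of $j$), and let $(a^*,b^*)$ be the equilibrium. Take four consecutive grid points $b_1<b_2<a_1<a_2$, where $b_1$ is the least grid point that is at least $c_j+2\Delta/3$. Then
$$m<c_j+\tfrac23\Delta\le b_1<a_2\le c_i-\tfrac16\Delta\le v_2 .$$

Player $i$ deviates as follows.

* At profiles $(a^*,b)$ with $b<b_1$, she keeps her old payment.
* At all other profiles she refunds.
* She pays an extra $2v_1$ at $(a_1,b_2)$, at $(a_2,b_1)$, and whenever her own bid is outside $\{a^*,a_1,a_2\}$.

Let $\mu'$ put mass $1-q$ on $(a^*,b^*)$ and mass $q/2$ on each of $(a_1,b_1)$ and $(a_2,b_2)$. We check that $\mu'$ is a CCE of the new game.

*Agent $j$* gets $(1-q)\pi_j$ under $\mu'$.

* A fixed bid $b<b_1$ gives at most $\pi_j$ against $a^*$, and gives $0$ against $a_1$ and $a_2$.
* A fixed bid $b\ge b_1$ gives $v_j-b\le\pi_j-2\Delta/3$ against $a^*$. Its average payoff against $a_1$ and $a_2$ is at most $v_1$. Since $qv_1=\Delta/3\le(1-q)\cdot2\Delta/3$, its total is at most $(1-q)\pi_j$.

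*Agent $i$* gets
$$V=(1-q)\pi_i+q\Bigl(v_i-\frac{a_1+a_2}2\Bigr)\ge\pi_i+\frac{q\Delta}6=\pi_i+\frac{\Delta^2}{18v_1}>\pi_i+\varepsilon .$$

* The fixed bid $a^*$ gives $(1-q)\pi_i$, which is at most $V$ because $a_2\le v_i$.
* The fixed bid $a_k$ always wins. It gives $v_i-a_k-qv_1\le\pi_i+\Delta/3-\Delta/3=\pi_i$.
* Any other bid gives at most $-v_1\le\pi_i$.

So $\mu'$ is a CCE, and $V>\pi_i+\varepsilon$ contradicts Lemma 7.

### Part (c)

On the grid, vanishing revenue means that $\mu_T$ converges to the point mass at $(0,0)$. Hence $(0,0)$ is a pure Nash equilibrium of the agents' game, with $\pi_1+\pi_2=v_1$. Part (b) gives $|2\pi_2-v_2|\le\rho$, which is the first claim.

Now suppose $\varepsilon=0$ and $\gamma<v_2/24$. Lemma 7 with $p_i'=p_i$ shows that all CCEs of the agents' game have the same payoffs. So all of them have total payoff $v_1$, and $(0,0)$ is the unique Nash equilibrium.

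Every bimatrix game has an equilibrium in which each pure best response has positive probability [N]. Therefore $(0,0)$ is a strict equilibrium.

Since $\pi_2\ge v_2/2-12\gamma>0$, we have $p_{12}(0,0)>0$. Player 1 can lower this payment slightly, and $(0,0)$ remains an equilibrium. This contradicts Lemma 7.

### Part (d)

Either player $i$ can refund everywhere, which restores the plain second-price auction. In that auction it is a Nash equilibrium for $i$ to bid $H$ and the other agent to bid $0$. This gives $i$ the payoff $v_i$.

By Lemma 7, any CCE under a robust ε-equilibrium gives each player $i$ at least $v_i-\varepsilon$. The two payoffs sum to at most $v_1$, so $\varepsilon\ge v_2/2$. ∎

Part (d) shows that, on a grid with overbidding allowed, the two-bidder second-price equilibrium of [KHT] needs some restriction on the agents beyond no regret. None of our proofs relies on that result.

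## 6. Open questions

Theorem 3 describes robust equilibria. For one fixed pair of algorithms, the set of two-bidder equilibria may be larger, and we do not determine it. We also do not know whether part (b) extends to agents' games with only mixed equilibria. Finally, like [KHT], we assume commonly known values; the private-value case remains open.
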